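\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{asmp}{Assumption}
\renewcommand{\theasmp}{\Alph{asmp}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\hP}{\hat P}
\newcommand{\hE}{\hat E}
\newcommand{\hF}{\hat F}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Pathwise equivalence of conditioned and effective diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
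\maketitle

\begin{abstract}
A diffusion conditioned on a large deviation of an observable integrated over a time $T$ is known to be equivalent, on the exponential scale, to a Markov process called the effective process. We prove that this equivalence holds path by path. In $\reals^n$, the two processes can be coupled so as to stay within a distance of order $T^{-1/2}$ at all times, apart from a final boundary layer, and this order is optimal. The result covers reversible and nonreversible diffusions, as well as density-type and current-type observables. On rings, cylinders and tori, the coupling can fail because of winding numbers. We show that this is the only obstruction and compute the limiting probability of failure of the best coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

The lecture notes of Burenev, Cloete, Kharbanda and Touchette \cite{notes} end by asking how large deviations are created. Their answer, which follows \cite{ct13,ct15}, is that a Markov process conditioned on a value of an observable $A_T$ behaves like an effective Markov process, in the sense that the two path distributions agree up to factors $e^{o(T)}$. Such factors leave room for large differences, so this does not tell us whether a conditioned trajectory resembles an effective one. Convergence of the laws themselves has recently been proved for some reversible diffusions, on time windows of fixed length \cite{schmidt,bss}. Convergence in total variation cannot extend to a positive fraction of the horizon, even for IID sequences \cite{df}.

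Here we compare the trajectories over the whole horizon by asking how close they can be kept in a coupling. Theorem~\ref{thm} gives the limiting answer at every spatial resolution much larger or much smaller than $T^{-1/2}$. In $\reals^n$, it shows that the two path distributions become mutually singular while their trajectories become uniformly close. With periodic directions, it shows that the second property holds if and only if the observable is asymptotically uncorrelated with the winding numbers. To our knowledge, both the uniform coupling and its topological obstruction are new.

We define the model in Sec.~\ref{sec:model}, state and illustrate the theorem in Sec.~\ref{sec:result}, and prove it in Secs.~\ref{sec:deform} and \ref{sec:proof}. Related work and the sources of our methods are discussed at the end of each section.

\section{Conditioned and effective diffusions}
\label{sec:model}

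This section introduces the two processes to be compared and the number $\rho$ that controls the comparison. The setting is that of \cite{notes}, with periodic directions allowed. Throughout, $c$ and $C$ are positive constants that may change from line to line.

\subsection{Model and observable}

We consider the stochastic differential equation and the observable
\be
dX_u=F(X_u)\,du+dW_u,\qquad
A_T=\frac1T\int_0^T f(X_u)\,du+\frac1T\int_0^T g(X_u)\circ dX_u,
\ee
where $X_u\in\reals^n$, $X_0=x_0$ is fixed, and $\circ$ is the Stratonovich product. A constant invertible noise matrix is reduced to this case by a linear change of coordinates.

The functions $F$, $f$ and $g$ are smooth and periodic under a discrete subgroup $\Lambda\subset\reals^n$ of rank $m\geq0$. The physical state is the projection of $X_u$ on $\cM=\reals^n/\Lambda$, and we call $X_u$ itself the \emph{unwrapped} state. Thus $m=0$ gives $\reals^n$ and $m=n$ gives a torus.

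Fix $k\in\reals$ and let $r>0$ be a smooth periodic solution of
\be
\cL_kr=\lambda r,\qquad \cL_k=F\cdot(\nabla+kg)+\tfrac12(\nabla+kg)\cdot(\nabla+kg)+kf.
\ee
The \emph{effective process} has the same noise as $X_u$, with drift and generator
\be
\hF=F+kg+\nabla\ln r,\qquad L_k=\hF\cdot\nabla+\tfrac12\nabla^2=r^{-1}\cL_kr-\lambda.
\ee
We write $P$ and $\hP$ for the laws of the original and effective processes started at $x_0$, and use a subscript for other initial conditions. The following stability condition plays the role of a spectral gap.

\begin{asmp}
\label{asA}
The original process does not explode, $r$ exists, and there is a smooth function $V\geq1$ on $\cM$, with compact sublevel sets, such that
\be
L_kV\leq-cV+C,\qquad 1/r\leq CV.
\ee
Moreover, $f$, $g$, $\nabla\cdot g$ and $\hF$ are \emph{slow}, meaning that they are $O(V^\epsilon)$ for every $\epsilon>0$.
\end{asmp}

This can be checked without knowing $r$. Let $z$ denote the component of $x$ orthogonal to $\Lambda$.

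\begin{prop}
\label{propA}
Assumption~\ref{asA} holds for every $k$ on a torus. For $m<n$, it holds if the process does not explode, $F$, $f$, $g$ and $\nabla\cdot g$ grow at most polynomially, and there are smooth positive functions $\cV_1,\cV_2$ on $\cM$ with $\cV_2\geq1$, $\cV_2/\cV_1\geq ce^{|z|}$, and $\cL_k\cV_i/\cV_i\to-\infty$ as $|z|\to\infty$.
\end{prop}

\begin{proof}
On a torus, take the principal eigenfunction and $V=1$. Otherwise, let $(\lambda_j,r_j)$ be the principal Dirichlet eigenpair of $\cL_k$ on $\{|z|<j\}\subset\cM$, with $r_j(x_0)=1$. The $\lambda_j$ increase with $j$. At a maximum point of $r_j/\cV_1$ we have $\lambda_j\leq\cL_k\cV_1/\cV_1$. Hence the $\lambda_j$ are bounded and these points stay in a compact set, so Harnack's inequality gives $r_j\leq C\cV_1$. By interior elliptic estimates, a subsequence converges to a positive eigenfunction $r\leq C\cV_1$.

For large $C$, the function $V=C\cV_2/r$ satisfies $V\geq e^{|z|}$, $V\geq1/r$ and $L_kV/V=\cL_k\cV_2/\cV_2-\lambda\to-\infty$. Finally, the coefficients of $\cL_k$ are bounded after rescaling a ball of radius $(1+|z|)^{-p}$, for large $p$. Harnack's inequality and the interior gradient estimate then give $|\nabla\ln r|\leq C(1+|z|)^p$, so $\hF$ is slow.
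\end{proof}

For coefficients of polynomial growth, the proposition covers the following cases:
\begin{itemize}
\item \textbf{Confining drifts:} $F\cdot z\leq-c|z|^2+C$ and $|f|+|F\cdot g|+|g|^2+|\nabla\cdot g|=o(|z|^2)$, for every $k$. Take $\cV_i=e^{c_i|z|^2}$ with $0<c_1<c_2<c$.
\item \textbf{Ornstein--Uhlenbeck variance:} $F=-\gamma x$, $f=x^2$, $g=0$ and $k<\gamma^2/2$. Take the same functions with $c_i$ close to $\gamma/2$.
\item \textbf{Brownian motion with a confining observable:} $F=g=0$ and $kf\to-\infty$, as in \cite{schmidt}. Take $\cV_i=\exp(i\sqrt{1+|z|^2})$ for $i=1,2$.
\end{itemize}

\subsection{Conditioning}

Under Assumption~\ref{asA}, the effective process has a unique stationary distribution $\pi$ on $\cM$, and $A_T$ converges under $\hP$ to
\be
a=\pi(\tilde f),\qquad \tilde f=f+g\cdot\hF+\tfrac12\nabla\cdot g.
\ee
This is the value written $\lambda'(k)$ in \cite{notes}. As in those notes, the event $A_T=a$ stands for a bin, so the \emph{conditioned process} has the law
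\be
P^a=P(\,\cdot\mid a\leq A_T\leq a+\delta_T).
\ee
We require $\delta_T\geq T^{-p}$ for some fixed $p$, and either $k>0$ or $\delta_T\sqrt T\to0$. This allows polynomially thin bins for every $k$. For $k>0$, it also allows fixed bins and the tail event $A_T\geq a$. Lower tails with $k<0$ follow by changing the sign of the observable.

\subsection{Winding numbers}

Let $\Pi$ be the orthogonal projection on the span of $\Lambda$. The centred observable and the centred \emph{winding} are
\be
S_u=u(A_u-a),\qquad Y_u=\Pi(X_u-X_0)-u\,\pi(\Pi\hF).
\ee
We show in Sec.~\ref{sec:erg} that $(S_T,Y_T)/\sqrt T$ is asymptotically Gaussian under $\hP$. Let $s^2$ be the limiting variance of the first component, $\Sigma$ the limiting covariance matrix of the second, which is invertible, and $\bc$ their cross-covariance. Regressing the observable on the winding gives
\be
S_u=U_u+R_u,\qquad U_u=\alpha\cdot Y_u,\qquad \alpha=\Sigma^{-1}\bc,\qquad \rho^2=\frac{\bc\cdot\Sigma^{-1}\bc}{s^2}.
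\label{eq:rho}
\ee
Thus $\rho^2$ is the fraction of the variance explained by winding. For $m=0$, we set $U_u=0$ and $\rho=0$.

\begin{asmp}
\label{asB}
$s>0$ and $\rho^2<1$.
\end{asmp}

This only excludes observables that are functions of the unwrapped endpoints $X_0$ and $X_T$. It holds if $g=0$ and $f$ is not constant, and also whenever $g$ has a nonzero curl (see Sec.~\ref{sec:erg}).

\subsection{Further reading}

\begin{itemize}
\item Construction of the effective process: \cite{js,ct13,ct15}.
\item The exhaustion argument of Proposition~\ref{propA} is classical \cite{pinsky}. Elliptic estimates: \cite{gt}.
\end{itemize}

\section{Pathwise equivalence}
\label{sec:result}

We begin with two simple observations, which suggest the scale of the result and a possible obstruction to it. We then state the theorem and evaluate it for some models.

\subsection{Two motivating examples}

\begin{exmp}
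Take an Ornstein--Uhlenbeck process with $f(x)=x$ and $g=0$. A path of the effective process misses the constraint by an amount of order $T^{-1/2}$, and a translation of that size corrects it. No smaller displacement can do so, since $A_T$ is 1-Lipschitz in the supremum norm.
\end{exmp}

\begin{exmp}
Two paths on a ring that start together and remain close make the same number of turns. If conditioning changes the distribution of that number, then no coupling can keep the paths close with probability near one.
\end{exmp}

\subsection{Main result}

\begin{defn}[\textbf{Separation probability}]
Let $d_t(X,X')=\sup_{u\leq t}\mathrm{dist}_\cM(X_u,X'_u)$. The separation probability at resolution $\ell\geq0$ is
\be
\cP_{T,t}(\ell)=\inf\,\mathrm{Prob}\big(d_t(X^a,\hat X)>\ell\big),
\ee
where the infimum is over all couplings of $X^a\sim P^a$ and $\hat X\sim\hP$.
\end{defn}

For $\ell=0$, this is the total variation distance on $[0,t]$. Let $\ell_0$ be half the length of the shortest nonzero vector of $\Lambda$, with $\ell_0=\infty$ if $m=0$. Let $\Delta(y)$ be the total variation distance between $\cN(0,1)$ and $\cN(0,1-y)$. It increases continuously from $\Delta(0)=0$ to $\Delta(1)=1$, with
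\be
\Delta(y)=\mathrm{erf}\sqrt{\frac{-\ln(1-y)}{2y}}-\mathrm{erf}\sqrt{\frac{-(1-y)\ln(1-y)}{2y}},\qquad 0<y<1.
\ee

\begin{theorem}[\textbf{Pathwise equivalence}]
\label{thm}
Suppose that Assumptions~\ref{asA} and \ref{asB} hold. Let $T\to\infty$ with $t/T\to\theta\in(0,1]$ and $T-t\to\infty$, and let $\ell=\ell_T\in[0,\ell_0)$.
\begin{itemize}
\item[(a)] If $\ell\sqrt T\to\infty$, then $\cP_{T,t}(\ell)\to\Delta(\theta\rho^2)$.
\item[(b)] If $\ell\sqrt T\to0$, then $\cP_{T,t}(\ell)\to\Delta(\theta)$.
\item[(c)] The limit in (a) becomes $0$ if $\hP$ is reweighted by $\exp\{-U_t^2/[2s^2T(1-\theta\rho^2)]\}$ and normalised.
\item[(d)] Part (a) also holds for $t=T$ if $\hP$ is replaced by the canonical ensemble $P^c\propto e^{kTA_T}P$.
\end{itemize}
\end{theorem}

The main consequences are the following:
\begin{itemize}
\item \textbf{Uniform coupling:} Suppose that $\rho=0$, as is always the case in $\reals^n$. For each $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all large $T$, some coupling satisfies
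\be
\mathrm{Prob}\big(d_t(X^a,\hat X)\leq C_\epsilon T^{-1/2}\big)\geq1-\epsilon.
\ee
Otherwise, (a) would fail along some sequence. There is no logarithmic correction, and $T-t$ may diverge arbitrarily slowly. By (b), the order $T^{-1/2}$ is optimal.

\item \textbf{Functionals of the whole path:} When $\rho=0$, every functional whose Lipschitz constant for $d_t$ is $o(\sqrt T)$ has asymptotically the same law under $P^a$ and $\hP$, in the bounded Lipschitz distance. This includes the maximum of a coordinate, magnified by any factor $o(\sqrt T)$. Extremes along conditioned paths can therefore be computed from the effective process.

\item \textbf{Topological obstruction:} When $\rho\neq0$, the best coupling fails with a positive probability, which is the same for all $T^{-1/2}\ll\ell<\ell_0$. By (c), correcting the law of the winding removes the failure entirely. The weight in (c) depends only on $X_t$, so the corrected process is Markovian in the unwrapped state, with a time-dependent drift.
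\end{itemize}

The theorem does not give the limit when $\ell\sqrt T$ tends to a positive constant. It also does not treat $\rho^2=1$, bins of zero width, state-dependent noise, or dynamical phase transitions at which Assumption~\ref{asA} fails. The couplings are obtained by duality and are not claimed to be adapted.

\subsection{Examples}

\begin{exmp}
Let $F$ be the gradient of a periodic potential and let $g=0$. The effective process is then reversible. In the stationary state, time reversal preserves $S_u$ and changes the sign of $Y_u$, so $\bc=0$. The uniform coupling therefore exists for every $\Lambda$.
\end{exmp}

\begin{exmp}
On a cylinder, let the first coordinate be an Ornstein--Uhlenbeck process with friction $\gamma$ and the second an independent Brownian motion on a circle. Take $f=x_1$ and $g=(0,\beta)$. Then $\hF=(-\gamma x_1+k/\gamma,\,k\beta)$, so $s^2=\gamma^{-2}+\beta^2$, $\bc=\beta$ and $\Sigma=1$. This gives $\rho^2=\beta^2\gamma^2/(1+\beta^2\gamma^2)$, and all values in $[0,1)$ occur.
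\end{exmp}

\begin{exmp}
The obstruction also arises for density-type observables. Consider a ring of length $2\pi$ with constant force $F=\mu$, $f=\cos x$ and $g=0$. On a torus, the limiting covariance is the Hessian at $(k,0)$ of the dominant eigenvalue $\lambda(k,q)$ obtained by adding a tilt $q\cdot X_T$. Here this tilt changes the force to $\mu+q$. At force $\mu$, the stationary correlation function of $\cos X_u$ is $\frac12e^{-u/2}\cos\mu u$, which gives the asymptotic variance $2/(1+4\mu^2)$. Since $\lambda$ is even in $k$, we find
\be
\lambda(k,q)=\mu q+\frac{q^2}2+\frac{k^2}{1+4(\mu+q)^2}+O(k^4),\qquad
\rho^2=\frac{128\mu^2k^2}{(1+4\mu^2)^3}+O(k^4).
\ee
For small $k\neq0$, pathwise equivalence thus holds at $\mu=0$ and fails on the driven ring.
\end{exmp}

\subsection{Further reading}

\begin{itemize}
\item Fixed windows: Csisz\'ar, Cover and Choi \cite{ccc} treat finite Markov chains. Schmidt \cite{schmidt} proves convergence in total variation for Brownian motion and other reversible processes with confining observables. Budway, Sasada and Shkolnikov \cite{bss} treat occupation times of drifted Brownian motion, including windows in the bulk and a dynamical phase transition. Both papers allow rougher observables than we do.
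\item Growing windows for IID sequences: The case $\ell=0$ of part (b) is the analogue of a theorem of Diaconis and Freedman \cite{df}, in which the profile $\Delta$ appears. Broniatowski and Caron \cite{bc} approximate longer runs with a tilt that depends on the running sum.
\item Transport distances between equilibrium ensembles, with costs averaged over sites: \cite{kl,dr}.
\item The boundary layer at time $T$, which is the reason for requiring $T-t\to\infty$: \cite{ds}.
\end{itemize}

\section{Deformations of paths}
\label{sec:deform}

The aim of this section is to find a substitute for the translation used in Example~1. We cut time into long blocks and deform the path inside each block, keeping the endpoints fixed. Such deformations cannot change $U_u$, but we show that they account for all the fluctuations of $R_u$. From now on, we rescale $f$, $g$ and $k$ so that $s=1$.

\subsection{Ergodic estimates}
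\label{sec:erg}

The effective process is elliptic with smooth coefficients, so its transition densities on $\reals^n$ and on $\cM$ are continuous and positive. By concavity, $V^\epsilon$ satisfies a drift inequality of the same form as $V$ for $0<\epsilon\leq1$. The theorem of Down, Meyn and Tweedie \cite{dmt} then gives positive Harris recurrence on $\cM$, $\pi(V)<\infty$, and
\be
|\hE_x\psi(X_u)-\pi(\psi)|\leq C_\epsilon e^{-c_\epsilon u}V^\epsilon(x)\quad\text{for periodic }|\psi|\leq V^\epsilon.
\label{eq:erg}
\ee
In particular, slow functions of $X_u$ have all their moments bounded in $u$.

It follows that $\phi_S(x)=\int_0^\infty[\hE_x\tilde f(X_u)-a]\,du$ is slow. It solves $L_k\phi_S=a-\tilde f$, and is smooth by elliptic regularity. With $W$ the Brownian motion driving the effective process, It\^o's formula gives
\be
S_u=\int_0^u(g+\nabla\phi_S)\cdot dW+\phi_S(X_0)-\phi_S(X_u).
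\label{eq:mart}
\ee
The components of $Y_u$, and hence $U_u$ and $R_u$, are observables of the same type and have the same decomposition. For $R_u$, we write it as
\be
R_u=M_u+\phi(X_0)-\phi(X_u),\qquad M_u=\int_0^u(g-\alpha+\nabla\phi)\cdot dW.
\ee
Since $f$, $g$, $\tilde f$ and $\phi$ are slow, $\hE_x|M_u|^p\leq C_pV(x)$ for $u\leq1$, and similarly for the other martingales. We use the following consequences:
\begin{itemize}
\item \textbf{Moments:} By Burkholder's inequality, an increment of $S$, $Y$, $R$ or $M$ over a time $u$ has $L^p$ norm at most $C_p\sqrt{1+u}$, under $\hP_x$ for fixed $x$ and under $\hP_\pi$. Also, $\hE_xM_u^2\leq C(1+u)V(x)$.

\item \textbf{Gaussian limit:} The martingale central limit theorem applies from every starting point. By \eqref{eq:rho}, the limit of $M$ (or $R$) is independent of that of $Y$. The variances of $R$ and $U$ per unit time are $1-\rho^2$ and $\rho^2$, and $\hE_\pi M_u^2=(1-\rho^2)u$.

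\item \textbf{Block sums:} Let $\Xi_j$ be a fixed $\Lambda$-invariant functional evaluated on consecutive time blocks of equal length, with $\sup_x\hE_x|\Xi_1|^p<\infty$ for all $p$. Then
\be
\Big\|\sum_{j=1}^N(\Xi_j-\hE_\pi\Xi_1)\Big\|_p\leq C_p\sqrt N
\label{eq:block}
\ee
under $\hP$, uniformly in the time at which the first block starts. Indeed, the function $\sum_{j\geq1}(\hE_x\Xi_j-\hE_\pi\Xi_1)$ is slow by \eqref{eq:erg}. Adding its increments turns the sum into a martingale, to which Burkholder's inequality applies.
\end{itemize}

A nonzero vector in the span of $\Lambda$ is never the gradient of a periodic function, so \eqref{eq:mart} applied to $Y$ shows that $\Sigma$ is invertible. Likewise, Assumption~\ref{asB} fails only if $g=\alpha-\nabla\phi$, in which case $M=0$ and $g$ has no curl. If in addition $g=0$, then $\alpha=0$ and $\phi$ is constant, and so is $f$.

\subsection{Conditioning on the endpoints}

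We first show that the unwrapped endpoints of a long block carry almost no information about $M$. Under $\hP_\pi$, we place $X_0$ in a fixed fundamental domain, the product of a cell of $\Lambda$ with the orthogonal complement of $\Lambda$.

\begin{lemma}
\label{lem:end}
As $\tau\to\infty$, $\hE_\pi\big[\hE_\pi[M_\tau\mid X_0,X_\tau]^2\big]=o(\tau)$.
\end{lemma}

\begin{proof}
Let $K_u(y)$ be the law of the unwrapped state at time $u$, started from $y$, and let $\|\cdot\|$ denote total variation distance.

\emph{Step 1.} For fixed $y$, we claim that
\be
\|K_u(y+\omega)-K_u(y)\|\leq C|\omega|/\sqrt u+o(1)\quad\text{uniformly in }\omega\in\Lambda.
\label{eq:shift}
\ee
The first law is the translate of the second by $\omega$. At integer times, write $X_i=y_i+\omega_i$ with $y_i$ in the fundamental domain and $\omega_i\in\Lambda$. Given all the $y_i$, the increments $\omega_{i+1}-\omega_i$ are independent. Call step $i$ good if $y_i$ and $y_{i+1}$ lie in a fixed closed ball inside the domain. On a good step, the increment equals $0$, or any given basis vector $\omega'$ of $\Lambda$, with conditional probability at least $c$ each, by continuity and positivity of the transition densities.

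With $N$ good steps, the sum of the increments therefore contains a term $\omega'\,\mathrm{Bin}(N',\frac12)$, independent of the rest given $N'\sim\mathrm{Bin}(N,2c)$. A unit shift changes $\mathrm{Bin}(N',\frac12)$ by at most $(1+N')^{-1/2}$ in total variation. By the triangle inequality, a shift by $\omega$ changes the conditional law of $X_{\lfloor u\rfloor}$ by at most $C|\omega|(1+N)^{-1/2}$. The ratio $N/u$ has a positive limit by the ergodic theorem, which proves \eqref{eq:shift}.

\emph{Step 2.} For each $y$, $\epsilon_u(y)=\|K_u(y)-K_u(0)\|\to0$. Indeed, by \eqref{eq:erg}, the two projections on $\cM$ can be made to coincide at a large fixed time with probability as close to one as we wish. The unwrapped states then differ by an element of $\Lambda$, and we conclude with \eqref{eq:shift} and dominated convergence.

\emph{Step 3.} Fix $x$ and $\epsilon\in(0,1)$, and let $\psi:\reals^n\to[-1,1]$ be any measurable function, possibly depending on $\tau$. With $u=\epsilon\tau$ and $\psi'(y)=\hE_y\psi(X_u)$, the Markov property gives
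\be
\hE_x[M_\tau\psi(X_\tau)]=\hE_x[M_{\tau-u}\psi'(X_{\tau-u})]+O(\sqrt{\epsilon\tau}).
\label{eq:step3}
\ee
Write $X_{\tau-u}=y+\omega$ as above. Then $|\psi'(y+\omega)-\psi'(\omega)|\leq2\epsilon_u(y)$, which tends to zero in probability because the law of $y$ converges to $\pi$ in total variation. By \eqref{eq:shift} at $y=0$, the restriction of $\psi'$ to $\Lambda$ is uniformly within $o(1)$ of the $C/\sqrt u$-Lipschitz function $\min\{1,\inf_{\omega'\in\Lambda}[\psi'(\omega')+C|\cdot-\,\omega'|/\sqrt u]\}$. Moreover, $\omega-Y_{\tau-u}$ is deterministic up to a bounded term. Hence
\be
\psi'(X_{\tau-u})-\psi_\tau(Y_{\tau-u}/\sqrt\tau)\to0\quad\text{in probability},
\ee
for some functions $\psi_\tau$ that are bounded and Lipschitz uniformly in $\tau$.

Any subsequence of these functions has a further subsequence converging locally uniformly. The Gaussian limits of $M$ and $Y$ are centred and independent, and $M_{\tau-u}/\sqrt\tau$ is uniformly integrable. The first term on the right of \eqref{eq:step3} is therefore $o(\sqrt\tau)$.

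Letting $\epsilon\to0$ and choosing for $\psi$ the sign of $\hE_x[M_\tau\mid X_\tau]$, we get $\hE_x\big|\hE_x[M_\tau\mid X_\tau]\big|=o(\sqrt\tau)$. Dominated convergence, with the bound $CV(x)$, gives the same under $\hP_\pi$. Since $M_\tau/\sqrt\tau$ is bounded in $L^4(\hP_\pi)$, the convergence also holds in $L^2$.
\end{proof}

\subsection{Integration by parts}

\begin{defn}[\textbf{Deformation}]
A deformation on $[0,\tau]$ is a finite sum $v(X)=\sum_i\psi_i(X)h_i$ with $h_i\in C_c^\infty((0,\tau);\reals^n)$. Each $\psi_i$ is a real functional of the unwrapped path on $[0,\tau]$ that is Lipschitz in the supremum norm, invariant under translations of the path by $\Lambda$, and zero outside a bounded set of paths modulo $\Lambda$.
\end{defn}

In particular, $\|v(X)\|_\infty\leq C_v$. We write $\p_h$ for the derivative along the lines $\xi\mapsto X+\xi h$, and set $\p_v=\sum_i\psi_i\p_{h_i}$.

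Normalise $h$ by $\int|\dot h|^2=1$ and write $X=X^\perp+\xi h$, where $\xi=\int\dot h\cdot dX=-\int\ddot h\cdot X$. Under Wiener measure, $\xi$ is a standard normal variable independent of $X^\perp$. The law $\hP_x$ has the positive density $\exp(\int\hF\cdot dX-\frac12\int|\hF|^2)$ relative to that measure.

Stochastic integrals with integrands smooth in a parameter have versions that are smooth in that parameter \cite{kunita}. By Fubini's theorem, this density and our observables thus agree almost everywhere with smooth functions of $\xi$ on almost every line, and we always use these versions. The conditional density $p(\xi)$ of $\xi$ given $X^\perp$ is then smooth and positive, and differentiation gives
\be
-\frac{p'}p=I_h=\int_0^\tau\big[\dot h-(h\cdot\nabla)\hF(X)\big]\cdot dW.
\ee
Each $\psi_i$ has compact support on each line, so integration by parts in one dimension yields
\be
\hE_x[\p_v\Phi]=\hE_x[\Phi D_v],\qquad D_v=\sum_i(\psi_iI_{h_i}-\p_{h_i}\psi_i).
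\label{eq:ibp}
\ee
This holds for any $\Phi$ that is locally Lipschitz on almost every line, provided the terms are integrable. The functional $\Phi$ may also depend on the path outside the block. We call $D_v$ the \emph{divergence} of $v$, and note that $\hE_xD_v=0$ for all $x$.

Since $v$ fixes the endpoints, $\p_vM_\tau=\p_vR_\tau=\p_vS_\tau$. The variables $D_v$, $\p_vM_\tau$ and $\p_v\p_vM_\tau$ have all their moments bounded uniformly in $x$. Indeed, they vanish outside a bounded set of paths modulo $\Lambda$, and on that set they are finite sums of ordinary and stochastic integrals with bounded integrands and bounded coefficients.

\begin{lemma}
\label{lem:div}
For every $\eta>0$, there exist $\tau$ and a deformation $v$ on $[0,\tau]$ such that
\be
\hE_\pi(D_v-M_\tau)^2\leq\eta^2\tau,\qquad \big|\tau^{-1}\hE_\pi[\p_vM_\tau]-(1-\rho^2)\big|\leq\eta.
\ee
\end{lemma}

\begin{proof}
The divergences form a linear subspace of $L^2(\hP_\pi)$. Let $\Phi$ be orthogonal to it. Choose $v=\psi(X^\perp)\psi_0(\xi)h$, with $\psi$ as in the definition above and $\psi_0\in C_c^1(\reals)$. Functionals such as $\psi$ determine measures on paths modulo $\Lambda$, so
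\be
\int\Phi(X^\perp+\xi h)\,(\psi_0p)'(\xi)\,d\xi=0
\ee
for almost every $X^\perp$, simultaneously for a countable dense family of $\psi_0$. Since $p$ is smooth and positive, $\Phi$ is constant on almost every line in the direction $h$.

Now let $h$ run over an orthonormal basis of $H^1_0((0,\tau);\reals^n)$ contained in $C_c^\infty$, with coordinates $\xi_1,\xi_2,\ldots$ The law $\hP_\pi$ is equivalent to Wiener measure started from $\pi$. Under the latter, $(X_0,X_\tau),\xi_1,\xi_2,\ldots$ are independent and determine the path. As $\Phi$ depends on no single $\xi_i$, martingale convergence applied to $\arctan\Phi$ shows that it is a function of $(X_0,X_\tau)$.

The closure of the divergences therefore contains $M_\tau-\hE_\pi[M_\tau\mid X_0,X_\tau]$. The first bound follows from Lemma~\ref{lem:end} by taking $\tau$ large. The second follows from the first, the identity $\hE_\pi[\p_vM_\tau]=\hE_\pi[M_\tau D_v]$, and the Cauchy--Schwarz inequality.
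\end{proof}

\subsection{Further reading}

\begin{itemize}
\item Poisson equation and martingale decomposition: \cite{gm}.
\item The binomial argument in Lemma~\ref{lem:end} is that of the Mineka coupling \cite{lindvall}.
\item Equation \eqref{eq:ibp} is an elementary case of Malliavin's integration by parts \cite{np}. Splitting a fluctuation into divergences and a finite-dimensional remainder is reminiscent of Varadhan's method for nongradient particle systems \cite[Chap.~7]{kipnis}.
\end{itemize}

\section{Proof of the equivalence}
\label{sec:proof}

We now use the deformations to replace the sharp constraint by a Gaussian weight. Both the upper and the lower bounds in Theorem~\ref{thm} are read off from that weight. We write $\varphi_y$ for the centred Gaussian density of variance $y$, and $\cF_u$ for the information contained in the path up to time $u$.

\subsection{Change of measure}

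Girsanov's theorem and the eigenvalue equation give $d\hP/dP=e^{kTA_T-\lambda T}r(X_T)/r(x_0)$ on $\cF_T$. Hence
\be
E^a\Psi=\frac{\hE[\Psi\,b(X_T)\,w(Z)]}{\hE[b(X_T)\,w(Z)]},\qquad Z=\frac{S_T}{\sqrt T},\qquad b=\frac{1/r}{\pi(1/r)},
\label{eq:Pa}
\ee
where $w$ is the probability density proportional to $e^{-k\sqrt Tx}$ on $0\leq x\leq\sqrt T\delta_T$. Our conditions on the bin imply that $w$ converges weakly to the point mass at $0$, and that
\be
\|w\|_\infty\leq|k|\sqrt T+1/(\sqrt T\delta_T)
\ee
grows at most polynomially. Since $b\leq CV$, the variables $b(X_T)$ are uniformly integrable by \eqref{eq:erg}.

\subsection{Removing the constraint}

Let $t_0/T\to\theta_0\in[0,1)$ and define
\be
\kappa=(1-\theta_0)(1-\rho^2),\qquad B_u=(R_{t_0}+U_u)/\sqrt T\quad(u\geq t_0).
\ee
Deformations made after time $t_0$ leave $B_T$ unchanged.

\begin{prop}
\label{prop:key}
Let $\Psi=\Psi_T$ be measurable functionals with $|\Psi|\leq1$. Suppose that, for some $\epsilon_T\to0$,
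\be
|\Psi(X+h)-\Psi(X)|\leq\epsilon_T\sqrt T\,\|h\|_\infty
\label{eq:lip}
\ee
for all paths $X$ and all smooth $h$ supported in $(t_0,T)$. Then
\be
\hE\big[\Psi\,b(X_T)\{w(Z)-\varphi_\kappa(B_T)\}\big]\to0.
\ee
\end{prop}

\begin{proof}
\emph{Step 1: the boundary weight.} Put $T'=T-T^{1/4}$. By \eqref{eq:erg}, $\hE[b(X_T)\mid\cF_{T'}]\leq1+Ce^{-cT^{1/4}}V(X_{T'})$. With this constant $c$, let $\tilde b$ equal $b(X_T)$ when $V(X_{T'})\leq e^{cT^{1/4}}$, and $0$ otherwise. Then
\be
\hE[\tilde b\mid\cF_{T'}]\leq C,\qquad \hE|b(X_T)-\tilde b|\leq Ce^{-cT^{1/4}}.
\label{eq:btilde}
\ee

\emph{Step 2: the global deformation.} Fix $0<\eta<\kappa/4$, and take $\tau$ and $v$ from Lemma~\ref{lem:div}. Place a copy $v_j$ of $v$ on each of the $\lfloor(T'-t_0)/\tau\rfloor$ consecutive blocks starting at $t_0$. Define
\be
\p=\frac1{\sqrt T}\sum_j\p_{v_j},\qquad D=\frac1{\sqrt T}\sum_jD_{v_j},\qquad Q=\frac{R_{T'}-R_{t_0}}{\sqrt T},\qquad B=Z-Q,\qquad G=\p Q.
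\ee
Then $\p B=\p\tilde b=0$, and $\hE[\p\Phi]=\hE[\Phi D]$ by \eqref{eq:ibp}. We need three estimates.
\begin{itemize}
\item The differences between $D_{v_j}$ and the increments of $M$ on the same blocks are martingale differences. By \eqref{eq:erg}, their second moments converge to the stationary value, uniformly in $t_0$. Since $Q$ differs from the normalised sum of these increments of $M$ by $O(T^{-1/2})$ in $L^2$,
\be
\limsup\|D-Q\|_2\leq\eta.
\label{eq:DQ}
\ee

\item Each $v_j$ acts only on its own block. Thus $G$ is $T^{-1}$ times a block sum of $\p_vM_\tau$, and $\p G$ is $T^{-3/2}$ times a block sum of $\p_v\p_vM_\tau$. By \eqref{eq:block} and Lemma~\ref{lem:div}, there are numbers $\kappa_T$ such that, for all $p$,
\be
\limsup|\kappa_T-\kappa|\leq\eta,\qquad \|G-\kappa_T\|_p=O(T^{-1/2}),\qquad \|\p G\|_2=O(T^{-1/2}).
\label{eq:G}
\ee

\item By Rademacher's theorem, $\Psi$ is almost surely differentiable in the finite-dimensional span of the directions involved. Hence $\sqrt T\,\p\Psi$ is its derivative in the single direction $\sum_jv_j(X)$. The blocks are disjoint, so this direction has supremum norm at most $C_v$, whatever the number of blocks. By \eqref{eq:lip},
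\be
|\p\Psi|\leq C_v\epsilon_T.
\label{eq:dPsi}
\ee
\end{itemize}

\emph{Step 3: Stein's equation.} Let $\bar w(y)=\int w(x+y)\varphi_\kappa(x)\,dx$ and
\be
H(x,y)=\frac1{\varphi_\kappa(x)}\int_{-\infty}^x[w(x'+y)-\bar w(y)]\,\varphi_\kappa(x')\,dx'.
\ee
This function is piecewise $C^1$ and locally Lipschitz in $x$, with
\be
\p_xH=xH/\kappa+w(x+y)-\bar w(y).
\label{eq:stein}
\ee
Moreover, $|H|\leq1$, however large $w$ is. To see this, let $\mathsf N$ be the distribution function of $\varphi_\kappa$. Then $H$ is the average, with respect to the probability $w(x'+y)\,dx'$, of $\varphi_\kappa(x')[1_{x>x'}-\mathsf N(x)]/\varphi_\kappa(x)$. This quantity is bounded by $1$ in absolute value, because $(1-\mathsf N)/\varphi_\kappa$ decreases and $\mathsf N/\varphi_\kappa$ increases.

Choose a smooth $\chi:\reals\to[0,1]$ equal to $0$ below $\kappa/4$ and to $1$ above $\kappa/2$, and put $\zeta(x)=\chi(x)/x$. We integrate by parts with $\Phi=\tilde b\,\Psi H(Q,B)\zeta(G)$. All terms are integrable by \eqref{eq:btilde}, since each is bounded by $\tilde b$ times an integrable $\cF_{T'}$-measurable variable. Using \eqref{eq:stein} and $\zeta(G)\,\p Q=\chi(G)$, we obtain
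\begin{align}
&\hE\big[\tilde b\,\Psi\chi(G)\{w(Z)-\bar w(B)\}\big]\nonumber\\
&\qquad=\hE\big[\tilde b\,H\big\{\Psi\zeta(G)(D-GQ/\kappa)-\zeta(G)\,\p\Psi-\Psi\zeta'(G)\,\p G\big\}\big].
\label{eq:main}
\end{align}
By \eqref{eq:btilde} and \eqref{eq:dPsi}, the right side is at most
\be
C\big(\|D-Q\|_2+\|G-\kappa\|_2\|Q\|_2+C_v\epsilon_T+\|\p G\|_2\big)
\ee
in absolute value, with $C$ independent of $\eta$ and $v$. Its upper limit is at most $C\eta$, by \eqref{eq:DQ} and \eqref{eq:G}.

\emph{Step 4: removing the cutoffs.} By \eqref{eq:G}, $\hP(G<\kappa/2)$ decays faster than any power of $T$. Since $\|w\|_\infty$ is polynomially bounded, \eqref{eq:btilde} allows us to replace $\tilde b\chi(G)$ by $b(X_T)$ on the left of \eqref{eq:main}. Next, $\bar w\to\varphi_\kappa$ uniformly, and $B-B_T=(R_T-R_{T'})/\sqrt T\to0$ in probability. By uniform integrability, we may replace $\bar w(B)$ by $\varphi_\kappa(B_T)$. Letting $\eta\to0$ completes the proof.
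\end{proof}

\subsection{Asymptotic densities}

Let $t\geq t_0$ be as in Theorem~\ref{thm} and let $\cN$ be a standard normal variable. For every bounded Lipschitz function $\psi$, we have
\be
\hE[b(X_T)\psi(B_T)\mid\cF_t]-E\,\psi\big(x+\sqrt{(1-\theta)\rho^2}\,\cN\big)\Big|_{x=B_t}\to0\quad\text{in }L^1.
\label{eq:dec}
\ee
To prove this, choose $u\to\infty$ with $u\leq T-t$ and $u=o(T)$. Uniform integrability lets us replace $B_T$ by $B_{T-u}$. We may then drop $b(X_T)$, since $\hE[b(X_T)\mid\cF_{T-u}]\to1$ in $L^1$ by \eqref{eq:erg}. Finally, the central limit theorem applies to $B_{T-u}-B_t$ from each starting point, and the law of the state at time $t$ converges to $\pi$ in total variation.

Apply \eqref{eq:dec} with $\psi=\varphi_\kappa$. For $\cF_t$-measurable $\Psi$ as in Proposition~\ref{prop:key}, we get
\be
\hE[\Psi\,b(X_T)\,w(Z)]=\hE\big[\Psi\,\varphi_{\kappa+(1-\theta)\rho^2}(B_t)\big]+o(1).
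\ee
The limiting variance of $B_t$ is $1-\kappa-(1-\theta)\rho^2$, so for $\Psi=1$ the right side tends to $\varphi_1(0)$. In particular, $P^a$ is well defined for large $T$.

Set $q_y=\varphi_{1-y}/\varphi_1(0)$. Two choices of $t_0$ in \eqref{eq:Pa} give the formulas that we need, for $\cF_t$-measurable $\Psi$ with $|\Psi|\leq1$:
\begin{itemize}
\item \textbf{Lipschitz functionals:} Taking $t_0=0$, if $\Psi$ has Lipschitz constant $o(\sqrt T)$ in the supremum norm, then
\be
E^a\Psi=\hE\big[\Psi\,q_{\theta\rho^2}(U_t/\sqrt T)\big]+o(1).
\label{eq:coarse}
\ee
\item \textbf{Arbitrary functionals:} For $\theta<1$, we can take $t_0=t$, which makes \eqref{eq:lip} automatic. Then
\be
E^a\Psi=\hE\big[\Psi\,q_\theta(S_t/\sqrt T)\big]+o(1).
\label{eq:fine}
\ee
\end{itemize}
These hold for every admissible sequence $\Psi_T$. They therefore hold uniformly, for a given $\epsilon_T$ in the first case and over all $\Psi$ in the second.

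Under $\hP$, $U_t/\sqrt T$ and $S_t/\sqrt T$ are asymptotically Gaussian with variances $\theta\rho^2$ and $\theta$. Since $q_y\varphi_y=\varphi_{y(1-y)}$, we have for $0\leq y<1$
\be
\Delta(y)=E\big[q_y(\sqrt y\,\cN)-1\big]_+=\sup_\psi E\big[\psi(\sqrt y\,\cN)\{q_y(\sqrt y\,\cN)-1\}\big],
\label{eq:Delta}
\ee
where the supremum is over Lipschitz functions $\psi:\reals\to[0,1]$.

\subsection{Upper bounds}

The indicator of $d_t>\ell$ is at most the metric $\min(1,d_t/\ell)$. By Kantorovich--Rubinstein duality \cite{villani}, the smallest expected value of this metric over all couplings equals the largest difference of expectations of its 1-Lipschitz functions. Hence
\be
\cP_{T,t}(\ell)\leq\sup\big\{E^a\Psi-\hE\Psi:\ 0\leq\Psi\leq1,\ |\Psi(X)-\Psi(X')|\leq d_t(X,X')/\ell\big\}.
\label{eq:KR}
\ee
In case (a), these functionals satisfy \eqref{eq:lip} with $\epsilon_T=1/(\ell\sqrt T)$. By \eqref{eq:coarse} and \eqref{eq:Delta},
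\be
\cP_{T,t}(\ell)\leq\hE\big[q_{\theta\rho^2}(U_t/\sqrt T)-1\big]_++o(1)\to\Delta(\theta\rho^2).
\ee
The weight in (c) is proportional to $q_{\theta\rho^2}(U_t/\sqrt T)$, whose mean tends to one. With the reweighted law in place of $\hP$, the right side of \eqref{eq:KR} tends to zero by \eqref{eq:coarse}, which proves (c).

In case (b), $\cP_{T,t}(\ell)$ is at most the total variation distance on $[0,t]$. For $\theta<1$, this tends to $\Delta(\theta)$ by \eqref{eq:fine}. For $\theta=1$, the upper bound is trivial.

\subsection{Lower bounds}

Suppose that two paths start at $x_0$ and satisfy $d_t\leq\ell<\ell_0$. The Euclidean distance between the unwrapped paths is continuous and starts at $0$. It cannot reach $\ell_0$, since it would then equal the distance in $\cM$. The unwrapped paths thus remain within $\ell$ of each other.

\emph{Part (a).} There is nothing to prove if $\rho=0$. Otherwise $\ell_0<\infty$, and we take $\Psi=\psi(U_t/\sqrt T)$ with $\psi$ as in \eqref{eq:Delta}. In any coupling,
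\be
E^a\Psi-\hE\Psi\leq\mathrm{Prob}(d_t>\ell)+C_\psi\ell_0/\sqrt T.
\ee
Applying \eqref{eq:coarse} and optimising over $\psi$ gives $\liminf\cP_{T,t}(\ell)\geq\Delta(\theta\rho^2)$.

\emph{Part (b).} Assume first that $\theta<1$. Current-type observables need not be continuous in the supremum norm, so we approximate them. Given $\eta>0$, choose a bounded, Lipschitz, $\Lambda$-invariant functional $\Xi$ of the path on $[0,1]$ such that $\hE_\pi\Xi=0$ and $\|\Xi-S_1\|_{L^4(\hP_\pi)}\leq\eta$. Let $\Xi_j$ be its value on $[j-1,j]$, and put $Z'=T^{-1/2}\sum_{j\leq t}\Xi_j$.

Davydov's inequality \cite{davydov} bounds a covariance by a constant times the product of the two $L^4$ norms and the square root of the strong mixing coefficient. This coefficient decays exponentially by \eqref{eq:erg}. Hence $Z'-S_{\lfloor t\rfloor}/\sqrt T$ has mean zero and variance at most $C\eta^2$ under $\hP_\pi$. The first $T^{1/4}$ units of time contribute a negligible amount, and the later parts of $\hP$ and $\hP_\pi$ are within $o(1)$ in total variation, modulo $\Lambda$. Consequently,
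\be
\limsup\hE\min\big(1,|Z'-S_t/\sqrt T|\big)\leq C\eta.
\label{eq:approx}
\ee

Take $\Psi=\psi(Z')$. On the event $d_t\leq\ell$, its values on the two paths differ by at most $C_{\psi,\eta}\,\ell\sqrt T$, which tends to zero. Using \eqref{eq:fine}, \eqref{eq:approx} and the boundedness of $q_\theta$, we find
\be
\liminf\cP_{T,t}(\ell)\geq E\big[\psi(\sqrt\theta\,\cN)\{q_\theta(\sqrt\theta\,\cN)-1\}\big]-C_\psi\eta.
\ee
Letting $\eta\to0$ and optimising over $\psi$ gives the lower bound $\Delta(\theta)$. For $\theta=1$, we use $\cP_{T,t}\geq\cP_{T,\theta'T}$ for large $T$, and let $\theta'\to1$.

\subsection{Canonical ensemble}

It remains to prove (d). The law $P^c$ has the density $b(X_T)/\hE\,b(X_T)$ relative to $\hP$, and the denominator tends to one. Proposition~\ref{prop:key} with $t_0=0$ and \eqref{eq:Pa} give
\be
E^a\Psi=E^c\big[\Psi\,q_{\rho^2}(U_T/\sqrt T)\big]+o(1)
\ee
for functionals of the entire path with $|\Psi|\leq1$ and Lipschitz constant $o(\sqrt T)$. By \eqref{eq:dec} with $t=T-\sqrt T$, the variable $U_T/\sqrt T$ is asymptotically $\cN(0,\rho^2)$ under $P^c$. The upper and lower bounds for (a) now apply with $P^c$ in place of $\hP$ and $t=T$. This completes the proof of Theorem~\ref{thm}.\qed

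\subsection{Further reading}

\begin{itemize}
\item Stein's method combined with Malliavin calculus: \cite{np}. This combination is used for convergence of densities in \cite{hln} and for asymptotic independence in \cite{tudor}, and Proposition~\ref{prop:key} draws on both ideas. The additional ingredient here is Lemma~\ref{lem:div}, which makes the direction of differentiation of size $T^{-1/2}$ in the supremum norm.
\item Couplings in the supremum norm between a diffusion and its Euler scheme, on a fixed time interval: \cite{ajk}.
\end{itemize}

\end{document}
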